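\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[Fluid dynamic limit without total variation bounds]{Fluid dynamic limit to the full Euler equations without total variation bounds: compactness of velocity and pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the presence of shocks, the limit from the one-dimensional compressible Navier--Stokes equations or the Boltzmann equation to the full Euler system has been justified for prescribed wave patterns and for solutions of small total variation. We study sequences of solutions that are only uniformly bounded. For both models we prove that the variances of the velocity and the pressure, with respect to the Young measure, are bounded by a constant times the variance of the specific entropy. (For the Boltzmann equation the transverse velocity enters along with the entropy.) This holds at almost every point near which the pressure does not fall below half of its mean. Under this condition on the pressure, convergence of the entropy alone implies strong convergence to an entropy solution of the Euler equations. This is a compactness theorem of DiPerna's type for the acoustic fields of non-isentropic gas dynamics, and its proof uses only the physical entropy.
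\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the compactness of two approximations of the Euler equations of gas dynamics, one viscous and one kinetic. The first is the compressible Navier--Stokes system with heat conduction, which in Lagrangian coordinates reads
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&v_t-u_x=0,\\
&u_t+p_x=\e\Big(\frac{u_x}{v}\Big)_x,\\
&\Big(e+\frac{u^2}{2}\Big)_t+(pu)_x=\Big(\kappa\frac{\theta_x}{v}+\e\frac{uu_x}{v}\Big)_x .
\end{aligned}\right.
\end{equation}
The unknowns are the specific volume $v>0$, the velocity $u$ and the temperature $\theta>0$. The pressure, internal energy and specific entropy are those of a perfect gas,
\begin{equation}\label{gas}
p=\frac{R\theta}{v},\qquad e=\frac{R\theta}{\gamma-1},\qquad s=\frac{R}{\gamma-1}\log(pv^\gamma)+\mathrm{const},\qquad 1<\gamma\le\frac53 .
\end{equation}
As suggested by kinetic theory, the two dissipation coefficients are taken to be comparable:
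\begin{equation}\label{ratio}
c_0\e\le\kappa\le c_0^{-1}\e\qquad\text{for some fixed } c_0>0 .
\end{equation}
The expected limit as $\e\to0$ is an entropy solution of the Euler system, that is, a distributional solution of
\begin{equation}\label{EL}
v_t-u_x=0,\qquad u_t+p_x=0,\qquad \Big(e+\frac{u^2}{2}\Big)_t+(pu)_x=0,\qquad s_t\ge0 .
\end{equation}

We first recall what is known when the limit is discontinuous. One approach starts from a given Euler solution and constructs viscous solutions near it. In this way Huang--Wang--Yang \cite{HWY} treated two rarefaction waves superposed with a contact discontinuity, and later a rarefaction wave superposed with a shock \cite{HWY2}. Solutions of small total variation were reached by Bianchini--Bressan \cite{BB} for artificial viscosity, and by Chen--Kang--Vasseur \cite{CKV} for the barotropic Navier--Stokes equations.

A second approach, compensated compactness \cite{Mu,Ta}, needs neither a given solution nor a bound on the variation. DiPerna \cite{D1,D2} used it to show that uniformly bounded viscous approximations of $2\times2$ systems are strongly compact. Chen--Perepelitsa \cite{CP} extended it to the isentropic Navier--Stokes equations. These proofs use infinitely many entropies, and for \eqref{EL} the required families do not exist. The available non-isentropic results concern special constitutive laws \cite{CD}, or systems in which the energy equation is replaced by an equation for the entropy \cite{FHK,Lu}.

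There are two known obstacles to a compactness theorem for \eqref{EL}. The first is physical. Sound waves interact resonantly with an oscillating entropy and can persist without forming shocks; see Majda--Rosales--Schonbek \cite{MRS}, Pego \cite{Pe} and Temple--Young \cite{TY}. The second is present even when the entropy is constant. Lorent--Peng \cite{LP} showed that the div--curl relations coming from the physical conservation laws have non-trivial solutions supported arbitrarily close to any state. For this one-entropy problem, which goes back to \cite{D3,KMS}, see also the recent convex integration construction \cite{CI}. In the first part of this paper we remove the second obstacle for solutions of \eqref{NS}, and we give a quantitative bound for the first.

The second part concerns the Boltzmann equation in a slab,
\begin{equation}\label{B}
f_t+\xi_1f_x=\frac1\e Q(f,f),\qquad \xi\in\R^3,
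\end{equation}
where now $\e$ is the Knudsen number and $x$ is the Eulerian coordinate. With the usual notation for the values of $f$ before and after a collision,
\[
Q(f,f)=\int_{\R^3}\!\int_{\mathbb S^2_+}(f'f_*'-ff_*)\,B\,d\omega\,d\xi_*,\qquad B=|\xi-\xi_*|^{\beta}\,b_0(\vartheta).
\]
Here $\vartheta$ is the angle between $\omega$ and $\xi-\xi_*$, $0\le\beta\le1$, and $b_0$ is integrable on the sphere and positive almost everywhere. This covers hard spheres, and hard potentials and Maxwellian molecules with angular cut-off. The density $\rho=1/v$, the velocity $(u,w)\in\R\times\R^2$ and the temperature $\theta$ of $f$ are defined by
\[
\int\big(1,\xi,\tfrac12|\xi|^2\big)f\,d\xi=\big(\rho,\ \rho(u,w),\ \rho E\big),\qquad E=e+\tfrac12u^2+\tfrac12|w|^2,
\]
together with \eqref{gas} for $\gamma=5/3$. We write $\mathbf M_U$ for the Maxwellian with state $U=(v,u,w,\theta)$. The constant in \eqref{gas} is fixed so that $-R\int\mathbf M_U\log\mathbf M_U\,d\xi=\rho s$. The limit system is
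\begin{equation}\label{EE}
\left\{
\begin{aligned}
&\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+(\rho u^2+p)_x=0,\qquad (\rho w)_t+(\rho uw)_x=0,\\
&(\rho E)_t+(\rho uE+pu)_x=0,\qquad (\rho s)_t+(\rho us)_x\ge0 .
\end{aligned}\right.
\end{equation}

Smooth solutions of \eqref{EE} were obtained from \eqref{B} by Nishida \cite{Ni} and Caflisch \cite{Ca}, and non-interacting weak shocks by Yu \cite{Yu}. Riemann solutions were treated in \cite{HWY}, by Huang--Wang--Wang--Yang \cite{HWWY}, and by Choe--Kang--Kim \cite{CKK}. Very recently Chen--Kim \cite{CK} derived the global entropy solutions of small total variation from the hard-sphere equation. To our knowledge there is no compactness result for this limit in the class of bounded solutions. We prove one that parallels the result for \eqref{NS}.

Both proofs rest on a constraint on weak limits that does not follow from the div--curl lemma. Take any linear combination of the conservation laws and the entropy balance, and follow in time a minimum point of the primitive of its density. At that point the density has a prescribed value. Unless entropy is being produced there at the rate typical of a shock, the gas is also in equilibrium there. Hence the weak limit of the flux is bounded by the flux of a \emph{single state} on a level set of the density. We apply this to a relative entropy whose reference pressure is negative.

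Touching a primitive with a test function is the basic device of the theory of viscosity solutions \cite{CL}. De Lellis--Otto--Westdickenberg \cite{DOW} used that theory to show that one entropy suffices for the Burgers equation. The idea of following a curve on a level set of a relative entropy comes from the method of shifts of Leger--Vasseur \cite{LV} and Kang--Vasseur \cite{KV}. As far as we know, the use of these ideas to constrain the Young measures of a system is new.

Section 2 states the results and explains what they leave open. Section 3 contains the general argument and its application to \eqref{NS}. Section 4 treats \eqref{B}.

\section{Main results}

\subsection{Compressible Navier--Stokes equations}

\subsubsection{Young measures and the condition on the pressure}
Let $\Omega\subset\R^2$ be open, with points $z=(t,x)$, and let $K$ be a compact subset of $\{v>0,\ \theta>0\}$. Let $U_n=(v_n,u_n,\theta_n):\Omega\to K$ be smooth solutions of \eqref{NS}--\eqref{ratio} with $\e=\e_n\to0$. No initial or boundary conditions are imposed.

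After passing to a subsequence, $U_n$ generates a Young measure $\nu_z$. This means that $g(U_n)\rightharpoonup\int g\,d\nu_z$ weakly-$*$ for every $g\in C(K)$. The lowest pressure attained near $z$ is measured by
\begin{equation}\label{pflat}
p_\flat(z)=\lim_{r\downarrow0}\ \liminf_{n\to\infty}\ \essinf_{B_r(z)}p_n ,
\end{equation}
where $B_r(z)$ is the open square with center $z$ and side $2r$. Using squares with rational corners, one sees that
\begin{equation}\label{supp}
\operatorname{supp}\nu_z\subset\{p\ge p_\flat(z)\}\qquad\text{for a.e. } z .
\end{equation}
For the convergence statements we use the following condition.

\smallskip
\noindent\textbf{(P)} \emph{Almost every $z\in\Omega$ has a neighborhood $O$ such that $\sup_Op_n\le2\inf_Op_n$ for all large $n$.}
\smallskip

\noindent Under (P), $\operatorname{supp}\nu_z\subset\{p\le2p_\flat(z)\}$ for a.e.\ $z$.

\subsubsection{Main result for the Navier--Stokes equations}

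\begin{theorem}\label{T1}
Let $U_n$ be as above. There is a constant $C$, depending only on $\gamma$, $R$ and $K$, such that
\begin{equation}\label{main1}
\Var_{\nu_z}(u)+\Var_{\nu_z}(p)\le C\,\Var_{\nu_z}(s)
\end{equation}
for almost every $z\in\Omega$ at which $p_\flat(z)\ge\frac12\int p\,d\nu_z$.

In particular, suppose that \emph{(P)} holds and that $s_n$ converges almost everywhere. Then $U_n$ converges in $L^q_\loc(\Omega)$, for every $q<\infty$, to an entropy solution of \eqref{EL}.
\end{theorem}

\begin{remark}
No regularity of $u_n$ or $p_n$ is assumed uniformly in $n$, and no Euler solution is given in advance. The oscillation of the velocity is restricted only by $K$. Condition (P) holds if $|p_n-p_0|\le p_0/3$ for a constant $p_0$. Since it is required only almost everywhere, it also allows shocks of any strength. The proof is unchanged if $\e$ and $\kappa$ are multiplied by smooth positive functions of $(v,\theta)$.
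\end{remark}

\begin{remark}
The theorem is conditional. As in \cite{D1}, the uniform bounds are a hypothesis, and here so is the condition on the pressure. We do not prove that $s_n$ converges for general data, nor that the limit is unique. What the theorem shows is that the two genuinely nonlinear fields cannot oscillate on their own, so that compactness for the system reduces to compactness for one scalar.

For example, a bound for $s_n$ in $L^1_tBV_x$ suffices, by \eqref{ent} below and \cite[Corollary 4]{Si}. Proposition \ref{P} shows that oscillations of $s_n$ can only come from the data or from entropy production.
\end{remark}

\begin{remark}
The right-hand side of \eqref{main1} reflects a real phenomenon. The pure tones of \cite{TY} are periodic shock-free solutions $U$ of \eqref{EL} over a non-constant entropy profile, with small non-constant pressure perturbation. The Young measure of the Euler solutions $U(nt,nx)$ therefore has $\Var(p)>0$.
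\end{remark}

\subsection{Boltzmann equation}

\subsubsection{The class of solutions}
Let $f_n$ be distributional solutions of \eqref{B} on $\Omega\times\R^3$ with $\e=\e_n\to0$. We assume that, for a fixed Maxwellian $\mathbf M_\star$ and a constant $\rho_\star>0$,
\begin{equation}\label{bounds}
0\le f_n\le\mathbf M_\star(\xi),\qquad \rho_n\ge\rho_\star .
\end{equation}
We also assume the local $H$-theorem, which holds with equality for classical solutions:
\begin{equation}\label{H}
\partial_t\int f_n\log f_n\,d\xi+\partial_x\int\xi_1f_n\log f_n\,d\xi\le-\frac{D(f_n)}{\e_n},
\end{equation}
where
\[
D(f)=\frac14\iiint(f'f_*'-ff_*)\log\frac{f'f_*'}{ff_*}\,B\,d\omega\,d\xi_*\,d\xi .
\]
By \eqref{bounds}, the states $U_n=(v_n,u_n,w_n,\theta_n)$ lie in a compact subset $K$ of $\{v>0,\ \theta>0\}$. The lower bound on $\theta_n$ comes from the boundedness of $f_n$.

We pass to a subsequence that generates a Young measure $\nu_z$, and define $p_\flat$ and (P) as before. Since the coordinates are now Eulerian, it is natural to average with respect to mass:
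\begin{equation}\label{mu}
d\mu_z=\frac{\rho\,d\nu_z}{\int\rho\,d\nu_z}.
\end{equation}

\subsubsection{Main result for the Boltzmann equation}

\begin{theorem}\label{T2}
Let $f_n$ be as above. There is a constant $C$, depending only on $R$ and $K$, such that
\begin{equation}\label{main2}
\Var_{\mu_z}(u)+\Var_{\mu_z}(p)\le C\big(\Var_{\mu_z}(s)+\Var_{\mu_z}(w)\big)
\end{equation}
for almost every $z\in\Omega$ at which $p_\flat(z)\ge\frac12\int p\,d\mu_z$.

In particular, suppose that \emph{(P)} holds and that $s_n$ and $w_n$ converge almost everywhere. Then $f_n\to\mathbf M_U$ in $L^1_\loc(\Omega;L^1(\R^3))$, where $U$ is a solution of \eqref{EE}.
\end{theorem}

\begin{remark}
If $f_n$ is even in $(\xi_2,\xi_3)$, then $w_n=0$ and the statement is the same as Theorem \ref{T1}. The solutions are not assumed to be close to any Maxwellian.
\end{remark}

\noindent\textbf{Notations.} The letters $c$ and $C$ denote positive constants independent of $n$. For a probability measure on $K$, we write $\av{g}$, $\Var(g)$ and $\Cov(g,h)$ for the mean, variance and covariance, with a subscript when the measure needs to be specified. We put $B_r=B_r(0)$.

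\section{Proof of Theorem \ref{T1}: Zero dissipation limit of Navier--Stokes equations}

We deduce Theorem \ref{T1} from a general statement that will also serve for the Boltzmann equation.

Let $K$ be a compact set of states, and let $p\in C(K)$ and $\eta,q\in C(K;\R^m)$. Let $U_n:\Omega\to K$ generate the Young measure $\nu_z$, and define $p_\flat$ by \eqref{pflat}. Suppose we are given numbers $\e_n\to0$, densities and fluxes $\eta_n,q_n:\Omega\to\R^m$, and non-negative measures $d_n$ that are uniformly bounded on compact subsets of $\Omega$. We make four assumptions.

\begin{enumerate}
\item[(A1)] $\eta_n$ is bounded in $L^\infty$, and $\eta_n-\eta(U_n)\to0$, $q_n-q(U_n)\to0$ in $L^2_\loc$.
\item[(A2)] $|\partial_t\eta_n+\partial_xq_n|\le d_n$ as measures.
\item[(A3)] Whenever $B_{\e_n}(z)\subset\Omega$,
\[
\e_n^{-2}\int_{B_{\e_n}(z)}|q_n|\le C\big(1+\e_n^{-1}d_n(B_{\e_n}(z))\big).
\]
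\item[(A4)] Suppose that, along a subsequence, points $z_n$ stay in a compact subset of $\Omega$ and $\e_n^{-1}d_n(B_{N\e_n}(z_n))\to0$ for every $N$. Then there is a constant state $U\in K$ such that, along a further subsequence,
\[
(U_n,\eta_n,q_n)(z_n+\e_n\,\cdot)\to(U,\eta(U),q(U))\quad\text{in }L^1(B_1).
\]
\end{enumerate}

\begin{theorem}\label{T3}
Assume \emph{(A1)--(A4)}. For almost every $z\in\Omega$ the following hold, with averages taken with respect to $\nu_z$.
\begin{enumerate}
\item[(i)] $\Cov(\eta^i,q^j)=\Cov(\eta^j,q^i)$ for all components $i,j$.
\item[(ii)] For every $\lambda\in\R^m$ there is a state $U\in K$ such that
\begin{equation}\label{touch}
p(U)\ge p_\flat(z),\qquad \lambda\cdot\eta(U)=\av{\lambda\cdot\eta},\qquad \lambda\cdot q(U)\ge\av{\lambda\cdot q}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is classical. By (A1) and (A2), the sequence $\partial_t\eta(U_n)+\partial_xq(U_n)$ is the sum of a sequence bounded in the space of measures and a sequence compact in $H^{-1}_\loc$. It is also bounded in $W^{-1,\infty}$. By Murat's lemma it is therefore compact in $H^{-1}_\loc$, and the div--curl lemma gives (i); see \cite{Mu,Ta}.

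We prove (ii) in four steps. By (A1), $\eta_n$ and $q_n$ converge weakly to $\bar\eta(z)=\av{\eta}$ and $\bar q(z)=\av{q}$. Passing to a subsequence, we may assume that $d_n$ converges weakly-$*$ to a measure $d$. Almost every $z$ is a Lebesgue point of $(\bar\eta,\bar q)$ and satisfies $d(B_r(z))=O(r^2)$ as $r\to0$. Fix such a point and translate it to the origin.

Suppose that \eqref{touch} has no solution for some $\lambda$. We subtract the constant vectors $\bar\eta(0)$ and $\bar q(0)$ from all densities and fluxes, so that $\bar\eta(0)=\bar q(0)=0$. Since $K$ is compact, there is $c>0$ such that
\begin{equation}\label{nostate}
\text{no } U\in K \text{ satisfies}\quad p(U)\ge p_\flat(0)-c,\quad |\lambda\cdot\eta(U)|\le2c,\quad \lambda\cdot q(U)\ge-c .
\end{equation}
This $c$ is fixed for the rest of the proof. Choose $r_0$ such that $B_{2r_0}\subset\Omega$ and $p(U_n)\ge p_\flat(0)-c$ a.e.\ in $B_{r_0}$ for all large $n$.

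\smallskip
\emph{Step 1. Points with little dissipation.}
Let $\chi\in C_c^\infty(B_1)$ be non-negative with integral one, and put $\chi_n=\e_n^{-2}\chi(\cdot/\e_n)$. Define the smooth functions
\[
\hat\eta_n=(\lambda\cdot\eta_n)*\chi_n,\qquad \hat q_n=(\lambda\cdot q_n)*\chi_n .
\]
We claim that there are $N\ge1$ and $\delta>0$ such that, for all large $n$ and all $z\in B_{r_0/2}$,
\begin{equation}\label{quiet}
d_n(B_{N\e_n}(z))\le\delta\e_n\ \text{ and }\ |\hat\eta_n(z)|\le2c\quad\Longrightarrow\quad\hat q_n(z)\le-c .
\end{equation}
If not, then for each $j$ there are an index $n_j>n_{j-1}$ and a point $z_j$ that violate \eqref{quiet} with $N=j$ and $\delta=1/j$. Assumption (A4) applies to this sequence and gives a state $U$. Along a subsequence, $\hat\eta_{n_j}(z_j)\to\lambda\cdot\eta(U)$ and $\hat q_{n_j}(z_j)\to\lambda\cdot q(U)$. Also $p(U)\ge p_\flat(0)-c$, by the choice of $r_0$. This contradicts \eqref{nostate}.

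\smallskip
\emph{Step 2. The primitive.}
Fix $r<r_0/4$, and let $n$ be so large that $N\e_n<r$. Below, the constants $C$ do not depend on $r$. For $|t|\le r$ put
\[
\mathcal D_n(t)=\e_n^{-1}d_n\big((t-N\e_n,t+N\e_n)\times(-2r,2r)\big).
\]
By Fubini's theorem,
\begin{equation}\label{Dint}
\int_{-r}^r\mathcal D_n\,dt\le2N\,d_n(B_{2r}).
\end{equation}
By (A3) and (A2), for $|t|,|x|\le r$,
\begin{equation}\label{crude}
|\hat q_n(t,x)|\le C(1+\mathcal D_n(t)),\qquad \int_{-r}^r|\partial_t\hat\eta_n+\partial_x\hat q_n|(t,y)\,dy\le C\mathcal D_n(t).
\end{equation}
Let $A_n(t,\cdot)$ be the primitive of $\hat\eta_n(t,\cdot)$ with mean zero on $[-r,r]$. Set
\[
\omega_n(t)=\max_{|x|\le r}|A_n(t,x)|,\qquad \beta_n(t)=\frac1{2r}\int_{-r}^r\hat q_n(t,y)\,dy .
\]
The second bound in \eqref{crude} gives
\begin{equation}\label{At}
\big|\partial_tA_n+\hat q_n-\beta_n\big|\le C\mathcal D_n .
\end{equation}

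For fixed $r$, the estimates \eqref{Dint}--\eqref{At} show that $A_n$ is bounded in $W^{1,1}(B_r)$. Hence $A_n$ converges in $L^1(B_r)$, and its limit is the mean-zero primitive of $\lambda\cdot\bar\eta$. Since $A_n$ is uniformly Lipschitz in $x$, the convergence also holds in $L^1(-r,r;C[-r,r])$. Therefore
\begin{equation}\label{omega}
\limsup_{n\to\infty}\int_{-r}^r\omega_n\,dt\le\int_{B_r}|\lambda\cdot\bar\eta|\,dz=o(r^2)\qquad(r\to0).
\end{equation}

\smallskip
\emph{Step 3. The minimum of the primitive.}
Define
\[
m_n(t)=\min_{|x|\le r}\Big(A_n(t,x)+\frac{cx^2}{r}\Big).
\]
This function is Lipschitz and satisfies $|m_n|\le\omega_n$. Let $t$ be a point of differentiability of $m_n$, and let $X$ be a minimizer at time $t$. The function $t'\mapsto A_n(t',X)+cX^2/r$ touches $m_n$ from above at $t$. Hence $m_n'(t)=\partial_tA_n(t,X)$.

Suppose first that $\omega_n(t)<cr/2$ and $\mathcal D_n(t)\le\delta$. Comparison with $x=0$ shows that $|X|<r$. Thus $\hat\eta_n(t,X)=-2cX/r$, and \eqref{quiet} applies at $(t,X)$. By \eqref{At},
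\[
m_n'\ge c+\beta_n-C\mathcal D_n .
\]
In the remaining case we have $1\le2\omega_n/(cr)+\mathcal D_n/\delta$, while \eqref{crude} and \eqref{At} give $m_n'\ge\beta_n-C(1+\mathcal D_n)$. In both cases,
\begin{equation}\label{mprime}
m_n'\ge c+\beta_n-C\Big(\mathcal D_n+\frac{\omega_n}{r}\Big)\qquad\text{for a.e. } t\in(-r,r).
\end{equation}

\smallskip
\emph{Step 4. Conclusion.}
Let $\varphi\in C_c^\infty(-1,1)$ be non-negative with integral one. Multiply \eqref{mprime} by $\varphi(t/r)$, integrate by parts, and use $|m_n|\le\omega_n$. This gives
\[
cr\le\Big|\int_{-r}^r\varphi(t/r)\beta_n\,dt\Big|+C\int_{-r}^r\mathcal D_n\,dt+\frac Cr\int_{-r}^r\omega_n\,dt .
\]
Letting $n\to\infty$ and using \eqref{Dint} and \eqref{omega}, we obtain
\[
cr\le\frac Cr\int_{B_r}\big(|\bar q|+|\bar\eta|\big)\,dz+C\,d(B_{3r})=o(r).
\]
This is impossible for small $r$.
\end{proof}

Next we show that the two conclusions of Theorem \ref{T3} imply the variance estimate. We allow a transverse velocity $w$, which is zero for \eqref{NS}. For constants $u_0,p_0,\theta_0\in\R$ and $w_0\in\R^2$, consider
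\begin{equation}\label{HJ}
H=\tfrac12(u-u_0)^2+\tfrac12|w-w_0|^2+e+p_0v-\theta_0s,\qquad J=(p-p_0)(u-u_0).
\end{equation}
Up to additive constants, $(H,J)$ is a linear combination of the Lagrangian pairs
\[
(v,-u),\quad(u,p),\quad(w,0),\quad(E,pu),\quad(s,0),\qquad\text{where } E=e+\tfrac12u^2+\tfrac12|w|^2 .
\]

\begin{lemma}\label{L1}
Let $1<\gamma\le5/3$, and let $\mu$ be a probability measure on $K$ with mean pressure $\bar p=\av p$. Assume that $\mu$ is supported in $\{p\ge\bar p/2\}$ and that
\begin{equation}\label{equi}
\Var(u)=-\Cov(p,v).
\end{equation}
Assume also that for every pair \eqref{HJ} and each sign $\sigma=\pm1$ there is $U\in K$ with
\begin{equation}\label{touch2}
p(U)\ge\bar p/2,\qquad H(U)=\av H,\qquad\sigma J(U)\ge\sigma\av J .
\end{equation}
Then $\Var(u)+\Var(p)\le C(\Var(s)+\Var(w))$, where $C$ depends only on $\gamma$, $R$ and $K$.
\end{lemma}

\begin{proof}
Put
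\[
P=\frac p{\bar p},\qquad k=vP^{1/\gamma},\qquad k_*=\exp\av{\log k},\qquad a=\frac38,\qquad a_1=(\gamma-1)a\le\frac14 .
\]
By \eqref{gas}, $\log k$ is an increasing affine function of $s$. Define
\[
\Lambda=\frac{\bar pk_*(1-a_1)}{\gamma-1},\qquad b=(1+a)\sqrt{\frac{\bar pk_*}{\gamma}},\qquad \Gamma(P)=\frac{P^{-1/\gamma}(P-a_1)}{1-a_1}.
\]

\smallskip
\emph{Step 1. Choice of the pair.}
Choose $\sigma$ so that $\sigma\Cov(p,u)\ge0$. In \eqref{HJ} take
\[
u_0=\av u-\sigma b,\qquad w_0=\av w,\qquad p_0=-a\bar p,
\]
and choose $\theta_0$ so that $\theta_0s-\Lambda\log k$ is constant. Up to an additive constant in $H$,
\[
H=\tfrac12(u-u_0)^2+\tfrac12|w-w_0|^2+\Lambda\Big(\frac k{k_*}\Gamma(P)-\log\frac k{k_*}\Big),\qquad J=\bar p(P+a)(u-u_0).
\]
Taking averages,
\begin{equation}\label{means}
\av H=\frac{b^2+\Var(u)+\Var(w)}2+\frac{\Lambda}{k_*}\av{k\Gamma(P)},\qquad \sigma\av J\ge\bar p(1+a)b .
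\end{equation}
The state $U$ given by \eqref{touch2} therefore satisfies $P\ge1/2$ and $(P+a)|u-u_0|\ge(1+a)b$. Apply the inequality $y-\log y\ge1$ with $y=k\Gamma(P)/k_*>0$. At this state we get
\begin{equation}\label{HG}
\av H=H(U)\ge\Lambda+G(P),\qquad\text{where}\quad G(P)=\Lambda\log\Gamma(P)+\frac{(1+a)^2b^2}{2(P+a)^2}.
\end{equation}

\smallskip
\emph{Step 2. On $[1/2,\infty)$ the minimum of $G$ is $G(1)=b^2/2$.}
We have
\[
(\log\Gamma)'=\frac{(\gamma-1)(P+a)}{\gamma P(P-a_1)} .
\]
With the above values of $\Lambda$ and $b$, this gives
\[
G'(P)=\frac{\bar pk_*(1-a_1)}{\gamma(P+a)^3}\big(Z(P)-Z(1)\big),\qquad Z(P)=\frac{(P+a)^4}{P(P-a_1)} .
\]
For $P>a_1$, the derivative $Z'$ has the sign of the quadratic
\[
2P^2-(3a_1+2a)P+aa_1 .
\]
This quadratic is negative at $P=a_1$ and positive at $P=1$. So $Z$ first decreases and then increases, and its minimum lies in $(a_1,1)$. Moreover, since $a_1\le1/4$,
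\[
\frac{Z(1/2)}{Z(1)}=\Big(\frac7{11}\Big)^4\,\frac{2(1-a_1)}{\frac12-a_1}\le6\Big(\frac7{11}\Big)^4=\frac{14406}{14641}<1 .
\]
Hence $Z\le Z(1)$ on $[1/2,1]$ and $Z\ge Z(1)$ on $[1,\infty)$. This proves the assertion of Step 2.

\smallskip
\emph{Step 3. The variance estimate.}
Combine \eqref{means}, \eqref{HG} and Step 2, and multiply by $2(\gamma-1)/\bar p$. The terms $b^2/2$ cancel, and we find
\[
\frac{\gamma-1}{\bar p}\big(\Var(u)+\Var(w)\big)+2\av{kP^{-1/\gamma}(P-a_1)}\ge2(1-a_1)k_* .
\]
By \eqref{equi}, $\Var(u)=\bar p\,\av{kP^{-1/\gamma}(1-P)}$. Substituting this yields
\begin{equation}\label{key}
\av{kF(P)}\le2(1-a_1)\big(\av k-k_*\big)+\frac{\gamma-1}{\bar p}\Var(w),
\end{equation}
where
\[
F(P)=(3-\gamma)P^{-1/\gamma}(1-P)-2(1-a_1)\big(P^{-1/\gamma}-1\big).
\]
Now $F(1)=0$ and
\[
F''(P)=\frac{\gamma-1}{\gamma^2}\,P^{-2-1/\gamma}\Big((3-\gamma)P-\frac{\gamma+1}4\Big).
\]
For $\gamma\le5/3$ the last bracket is at least $\frac43(P-\frac12)$. Thus $F''>0$ on $(1/2,\infty)$. On the support of $\mu$, where $P\ge1/2$ and $P$ is bounded in terms of $K$, it follows that
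\[
F(P)\ge F'(1)(P-1)+c(P-1)^2 .
\]
The variable $k$ is bounded above and below, and $\av P=1$. Therefore
\[
\av{kF(P)}\ge c\Var(P)-C|\Cov(k,P)|\ge\frac c2\Var(P)-C\Var(s).
\]
Taylor's formula for the exponential gives $\av k-k_*\le C\Var(s)$. So \eqref{key} implies
\[
\Var(p)\le C(\Var(s)+\Var(w)).
\]
Finally, $v$ is a Lipschitz function of $(p,s)$ on $K$. Hence \eqref{equi} gives $\Var(u)\le C(\Var(p)+\Var(s))$, and the lemma follows.
\end{proof}

We now return to \eqref{NS}. Dropping the index $n$ from the solution, the entropy balance is
\begin{equation}\label{ent}
s_t-\Big(\frac{\kappa\theta_x}{v\theta}\Big)_x=d_n,\qquad d_n=\frac{\e u_x^2}{v\theta}+\frac{\kappa\theta_x^2}{v\theta^2}.
\end{equation}
We take
\[
\eta=(v,u,E,s),\qquad q=(-u,p,pu,0),\qquad\eta_n=\eta(U_n),
\]
and
\[
q_n=q(U_n)-\Big(0,\ \frac{\e u_x}{v},\ \frac{\kappa\theta_x+\e uu_x}{v},\ \frac{\kappa\theta_x}{v\theta}\Big).
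\]

\begin{lemma}\label{L2}
With these choices, $d_n$ is bounded in $L^1_\loc(\Omega)$ and \emph{(A1)--(A4)} hold.
\end{lemma}

\begin{proof}
By \eqref{ratio} and the uniform bounds,
\begin{equation}\label{visc}
|q_n-q(U_n)|^2\le C\e_nd_n .
\end{equation}
Testing \eqref{ent} with $\varphi^2$, for $\varphi\in C_c^\infty(\Omega)$, gives
\[
\int\varphi^2d_n\le C_\varphi+C_\varphi\Big(\e_n\int\varphi^2d_n\Big)^{1/2}.
\]
Thus $d_n$ is locally bounded in $L^1$. Assumptions (A1) and (A3) follow from \eqref{visc} and the Cauchy--Schwarz inequality. Assumption (A2) follows from \eqref{NS} and \eqref{ent}.

To check (A4), use the scaled variables $(\tau,y)=(z-z_n)/\e_n$. The scaled functions solve \eqref{NS} with viscosity $1$ and conductivity in $[c_0,c_0^{-1}]$, on domains that exhaust $\R^2$. The hypothesis of (A4) says that
\begin{equation}\label{grad}
u_y\to0,\qquad\theta_y\to0\qquad\text{in }L^2_\loc(\R^2).
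\end{equation}
In particular, the dissipative parts of the fluxes tend to zero in $L^2_\loc$. It remains to show that a subsequence of $U_n$ converges strongly to a constant.

By the momentum equation, $u_\tau$ is locally bounded in $L^2_\tau H^{-1}_y$. By \eqref{ent}, \eqref{grad} and $v_\tau=u_y$, the derivative $(\log\theta)_\tau$ tends to zero locally in $L^1_\tau H^{-1}_y$. The Aubin--Lions--Simon lemma \cite[Corollary 4]{Si} gives a subsequence along which $u\to u_\infty(\tau)$ and $\theta\to\theta_\infty$ in $L^2_\loc$, where $\theta_\infty>0$ is a constant.

For $\rho=1/v$ we have
\[
\rho_\tau=-\rho^2u_y,\qquad R\theta_\infty\rho_y=-u_\tau+\big(\rho u_y+R(\theta_\infty-\theta)\rho\big)_y .
\]
Both right-hand sides converge strongly in $H^{-1}_\loc(\R^2)$. Since $\rho$ is bounded, a subsequence of $\rho$ converges strongly in $L^2_\loc$. Its limit is a function $\rho_\infty(y)$ with
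\[
R\theta_\infty\rho_\infty'(y)=-u_\infty'(\tau).
\]
Both sides of this identity must be constant. The constant is zero, because $\rho_\infty$ is bounded on $\R$. Hence the limit is a constant state.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{L2}, Theorem \ref{T3} applies. Let $z$ be a point at which its conclusions and \eqref{supp} hold, and at which $p_\flat(z)\ge\av p/2$. Part (i), for the pairs $(v,-u)$ and $(u,p)$, is \eqref{equi}. Part (ii), for the combination $\sigma(H,J)$, is \eqref{touch2}. Lemma \ref{L1} with $\mu=\nu_z$ and $w=0$ now gives \eqref{main1}.

Under (P), the estimate \eqref{main1} holds almost everywhere. If $s_n$ converges a.e., then $\Var_{\nu_z}(s)=0$, so $\nu_z$ is a Dirac mass for a.e.\ $z$. Thus $U_n$ converges in measure, and hence in $L^q_\loc$. By (A1) we can pass to the limit in \eqref{NS} and \eqref{ent}, which gives \eqref{EL}.
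\end{proof}

We close this section by identifying the possible sources of oscillations of the entropy. Note that the initial velocity and pressure are allowed to oscillate in the following statement.

\begin{proposition}\label{P}
Let $\Omega=(0,T)\times I$ for a bounded interval $I$, and let the solutions in Theorem \ref{T1} be smooth up to $t=0$. Assume that
\[
s_n(0,\cdot)\to s_0\ \text{ a.e.},\qquad\e_n\|\partial_xv_n(0,\cdot)\|_{L^2(I)}\to0,\qquad\int_\Omega d_n\to0 .
\]
Then $s_n\to s_0$ in $L^2_\loc(\Omega)$. If \emph{(P)} also holds, then $U_n$ converges strongly.
\end{proposition}

\begin{proof}
Put $h=\e(\log v)_x$. Then $h_t=\e(u_x/v)_x$, and the momentum equation becomes
\[
h_t-u_t+\frac p\e h=\frac{R\theta_x}v .
\]
Multiplying by $\varphi^2h$, with $\varphi\in C_c^\infty(I)$, and integrating in $x$ gives
\[
\frac d{dt}\int\varphi^2\Big(\frac{h^2}2-uh\Big)dx+\frac1{2\e}\int\varphi^2ph^2\,dx\le C\e\int\varphi^2\theta_x^2\,dx+\e\int(\varphi^2u)_x\frac{u_x}v\,dx .
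\]
The time integral of the right-hand side tends to zero, and $\|h(0)\|_{L^2(I)}\to0$. Given $T'<T$, choose $t_n\in(T',T)$ with $\e\|u_x(t_n)\|_{L^2(I)}^2\to0$. At that time,
\[
\int\varphi^2uh\,dx=-\e\int(\varphi^2u)_x\log v\,dx\to0 .
\]
Integrating over $(0,t_n)$, we conclude that $\e^{-1}\iint\varphi^2h^2\to0$ on $\Omega'=(0,T')\times I$. Since $\e\iint\theta_x^2\to0$ as well, it follows that $\sqrt\e\,\|\varphi s_x\|_{L^2(\Omega')}\to0$.

By \eqref{ent},
\[
s=s(0,\cdot)+\int_0^td_n\,dt'+j_x,\qquad j=\int_0^t\frac{\kappa\theta_x}{v\theta}\,dt',\qquad\|j\|_{L^2(\Omega)}=o(\sqrt\e).
\]
Let $\tilde s(x)$ be smooth, with $|\tilde s|\le\max_K|s|$. Subtract $\tilde s$ from this identity, multiply by $\varphi^2(s-\tilde s)$, and integrate the term $j_x$ by parts. We obtain
\[
\limsup_{n\to\infty}\int_{\Omega'}\varphi^2(s_n-\tilde s)^2\le C\|s_0-\tilde s\|_{L^1(I)} .
\]
Letting $\tilde s\to s_0$ proves the first assertion. The second follows from \eqref{main1}.
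\end{proof}

\section{Proof of Theorem \ref{T2}: Hydrodynamic limit of Boltzmann equation}

We apply Theorem \ref{T3} to the kinetic moments
\[
\eta_n=\int\big(1,\xi,\tfrac12|\xi|^2,-R\log f_n\big)f_n\,d\xi,\qquad q_n=\int\xi_1\big(1,\xi,\tfrac12|\xi|^2,-R\log f_n\big)f_n\,d\xi .
\]
Their values at $\mathbf M_U$ are the densities $\eta(U)$ and fluxes $q(U)$ of \eqref{EE}. By \eqref{bounds}, both $\eta_n$ and $q_n$ are bounded in $L^\infty$.

Let $d_n$ be the last component of $\partial_t\eta_n+\partial_xq_n$; the other components vanish. By \eqref{H}, $d_n$ is a measure with
\begin{equation}\label{dD}
d_n\ge\frac R{\e_n}D(f_n)\ge0 .
\end{equation}
Testing with a cut-off function shows that $d_n$ is uniformly bounded on compact sets. Thus (A2) and (A3) hold. The main point is (A4), which follows from the next theorem. Its proof adapts the standard compactness argument for the trend to equilibrium \cite{Li}.

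\begin{theorem}\label{T4}
Let $g_n(\tau,y,\xi)$ solve \eqref{B} with $\e=1$ on domains that exhaust $\R^2$. Assume that $g_n$ satisfies \eqref{bounds} and that $D(g_n)\to0$ in $L^1_\loc(\R^2)$. Then a subsequence converges in $L^1_\loc(\R^2;L^1(\R^3))$ to a Maxwellian that is independent of $(\tau,y)$.
\end{theorem}

We use two known facts. The first is velocity averaging \cite{GLPS}: if $g_n$ and $(\partial_\tau+\xi_1\partial_y)g_n$ are bounded in $L^2_\loc$, then $\int g_n\psi(\xi)\,d\xi$ is precompact in $L^2_\loc$ for every $\psi\in C_c(\R^3)$.

The second is the regularity of the gain term \cite{Li}. Suppose the kernel is smooth and vanishes when $|\xi-\xi_*|$ is small or large, and when $\vartheta$ is near $0$ or $\pi/2$. Then the gain term $Q^+$ satisfies
\begin{equation}\label{Lions}
\|Q^+(g,g)\|_{H^1(\R^3)}\le C\|g\|_{L^1(\R^3)}\|g\|_{L^2(\R^3)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T4}]
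Pass to a subsequence with $g_n\rightharpoonup g$ weakly-$*$. Write
\[
Q(g_n,g_n)=Q^+(g_n,g_n)-g_nL(g_n),\qquad L(g_n)=\iint g_{n*}B\,d\omega\,d\xi_* .
\]
Both terms are bounded by $C(1+|\xi|)\mathbf M_\star$. By velocity averaging and \eqref{bounds}, all moments of $g_n$ converge strongly in $L^1_\loc$. In particular $\int g\,d\xi\ge\rho_\star$, and $L(g_n)\to L(g)>0$ locally in measure.

We claim that $Q^+(g_n,g_n)$ converges strongly in $L^1_\loc$. Since $g_n\le\mathbf M_\star$, we can replace $B$ by a kernel for which \eqref{Lions} holds, at the cost of an arbitrarily small error in $L^1(\R^3)$, uniformly in $n,\tau,y$. For such a kernel and $\psi\in C_c(\R^3)$,
\[
\int Q^+(g_n,g_n)\psi\,d\xi=\iint g_ng_{n*}\Psi(\xi,\xi_*)\,d\xi\,d\xi_*
\]
with $\Psi$ continuous and compactly supported. Approximating $\Psi$ uniformly by sums of products, we see that these averages converge strongly. By \eqref{Lions}, $Q^+(g_n,g_n)$ is uniformly close in $L^2(\R^3)$ to its mollifications in $\xi$. The claim follows.

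Next, the inequality $(X-Y)\log(X/Y)\ge4(\sqrt X-\sqrt Y)^2$ and the Cauchy--Schwarz inequality give
\[
\|Q(g_n,g_n)\|_{L^1(\R^3)}\le C\sqrt{D(g_n)}\to0\qquad\text{in }L^1_\loc(\R^2).
\]
Hence $g_nL(g_n)$ converges strongly. Since $L(g)>0$, a subsequence of $g_n$ converges to $g$ almost everywhere, and by domination also in $L^1_\loc(\R^2;L^1(\R^3))$.

The limit satisfies $g_\tau+\xi_1g_y=0$, and $D(g)=0$ by Fatou's lemma. So $g$ is a local Maxwellian \cite{CIP}:
\[
\log g=\alpha_0+\alpha_1\xi_1+\alpha_2\xi_2+\alpha_3\xi_3-\alpha_4|\xi|^2 .
\]
The coefficients $\alpha_i(\tau,y)$ are bounded on $\R^2$, because the state of $g$ lies in a compact subset of $\{v>0,\ \theta>0\}$. The function $\log g$ also solves the free transport equation. Comparing powers of $\xi$, we find that $\alpha_2,\alpha_3,\alpha_4$ are constant and that
\[
\partial_\tau\alpha_0=0,\qquad\partial_y\alpha_1=0,\qquad\partial_y\alpha_0+\partial_\tau\alpha_1=0 .
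\]
Thus $\alpha_0$ and $\alpha_1$ are affine. Being bounded, they are constant.
\end{proof}

\begin{lemma}\label{L3}
Assumptions \emph{(A1)} and \emph{(A4)} hold, and $f_n-\mathbf M_{U_n}\to0$ in $L^1_\loc(\Omega;L^1(\R^3))$.
\end{lemma}

\begin{proof}
Let $z_n$ be as in (A4), and put $g_n=f_n(z_n+\e_n\,\cdot\,,\xi)$. By \eqref{dD},
\[
R\int_{B_N}D(g_n)\,d\tau\,dy\le\e_n^{-1}d_n(B_{N\e_n}(z_n))\to0 .
\]
So Theorem \ref{T4} applies. We have $g_n+|g_n\log g_n|\le C\sqrt{\mathbf M_\star}$, so dominated convergence gives the convergence of the moments required in (A4).

For the remaining assertions, consider the uniformly bounded function
\[
\Delta_n=|\eta_n-\eta(U_n)|+|q_n-q(U_n)|+\|f_n-\mathbf M_{U_n}\|_{L^1(\R^3)} .
\]
Fix a compact set $\Omega_0\subset\Omega$ and a number $\delta_0>0$. Arguing by contradiction as for \eqref{quiet}, we find $N$ and $\delta$ such that, for all large $n$ and all $z\in\Omega_0$,
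\[
d_n(B_{N\e_n}(z))\le\delta\e_n\quad\Longrightarrow\quad\e_n^{-2}\int_{B_{\e_n}(z)}\Delta_n\le\delta_0 .
\]
By Chebyshev's inequality and Fubini's theorem, the set of $z\in\Omega_0$ with $d_n(B_{N\e_n}(z))>\delta\e_n$ has measure at most
\[
\frac1{\delta\e_n}\int_{\Omega_0}d_n(B_{N\e_n}(z))\,dz\le\frac{CN^2\e_n}{\delta}\to0 .
\]
Integrating over $z\in\Omega_0$ and letting $\delta_0\to0$, we get $\Delta_n\to0$ in $L^1_\loc$. Since $\Delta_n$ is bounded, the convergence also holds in $L^2_\loc$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $z$ be a point at which \eqref{supp} and the conclusions of Theorem \ref{T3} hold, and at which $p_\flat(z)\ge\frac12\int p\,d\mu_z$. Write $\nu=\nu_z$, $\mu=\mu_z$ and $\bar\rho=\av\rho_\nu$. We check the hypotheses of Lemma \ref{L1} for $\mu$. The condition on the support follows from \eqref{supp}, since $\mu$ and $\nu$ have the same support.

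Theorem \ref{T3}(i), for the pairs $(\rho,\rho u)$ and $(\rho u,\rho u^2+p)$, gives
\[
\av{\rho p}_\nu-\bar\rho\av p_\nu=\bar\rho\av{\rho u^2}_\nu-\av{\rho u}_\nu^2 .
\]
Divide by $\bar\rho^2$ and use \eqref{mu}, noting that $\av v_\mu=1/\bar\rho$. The result is
\[
\av v_\mu\av p_\mu-\av{pv}_\mu=\Var_\mu(u),
\]
which is \eqref{equi}.

Now let $(H,J)$ be any pair \eqref{HJ}, and put $\Phi=\rho(H-\av H_\mu)$. Then $\av\Phi_\nu=0$. Up to additive constants, $(\Phi,u\Phi+J)$ is a linear combination of the pairs in \eqref{EE}. Theorem \ref{T3}(i), for this pair and $(\rho,\rho u)$, gives
\[
\bar\rho\,\av{u\Phi+J}_\nu-\av{\rho u}_\nu\av\Phi_\nu=\av{\rho(u\Phi+J)-\rho u\Phi}_\nu=\av{\rho J}_\nu .
\]
Hence $\av{u\Phi+J}_\nu=\av J_\mu$. Apply Theorem \ref{T3}(ii) to $\sigma(\Phi,u\Phi+J)$. It gives a state $U\in K$ with
\[
p(U)\ge p_\flat(z),\qquad\Phi(U)=0,\qquad\sigma J(U)\ge\sigma\av J_\mu .
\]
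This is \eqref{touch2}. Lemma \ref{L1} with $\gamma=5/3$ now yields \eqref{main2}.

Finally, assume (P) and the almost everywhere convergence of $s_n$ and $w_n$. By \eqref{main2}, $\mu_z$ is a Dirac mass for a.e.\ $z$, and so is $\nu_z$. Thus $U_n$ converges in measure to some $U$, and Lemma \ref{L3} gives $f_n\to\mathbf M_U$ in $L^1_\loc(\Omega;L^1(\R^3))$. By (A1) we may pass to the limit in the conservation laws and in \eqref{H}. Hence $U$ solves \eqref{EE}.
\end{proof}

\end{document}
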